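# Jensen's formula and the moduli space of polarised K3 surfaces of low degree

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Peterson's theorem that the moduli space $\mathcal F_{2d}$ of polarised K3 surfaces has Kodaira dimension $-\infty$ for $1\le d\le 15$. We apply Jensen's formula in one variable to show that a pluricanonical form would have more zeros than its growth permits. The proof treats all degrees at once, and needs no Eisenstein series, no volume formula for Heegner divisors and no computer. It also shows that these spaces are uniruled.

## 1 Introduction

Let $\mathcal F_{2d}$ be the moduli space of K3 surfaces with a primitive nef line bundle of degree $2d>0$. Periods identify it with the quotient $\Gamma\backslash\mathcal D_{2d}$ attached to the lattice

$$L=\langle-2d\rangle\oplus U^{\oplus2}\oplus E_8(-1)^{\oplus2}. \tag{1}$$

Here $\mathcal D_{2d}$ is one of the two components of

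$$\{\mathbb Cz:(z,z)=0,\ (z,\bar z)>0\}\subset\mathbb P(L\otimes\mathbb C), \tag{2}$$

and $\Gamma=\tilde{\mathrm O}^+(L)$ consists of the isometries that preserve this component and act trivially on $L^\vee/L$.

Gritsenko, Hulek and Sankaran [13] showed that $\mathcal F_{2d}$ is of general type once $d>61$. In low degree, classical constructions and the work of Mukai give unirationality for $d\le12$ and $d\in\{15,17,19\}$ (see the references in [16]). Farkas and Verra [11] added $d=13$, and a recent preprint [17] constructs the general surface for $d=14$. These arguments need separate projective models for the different degrees.

Our subject is the following uniform result of Peterson [16, theorem 3.21], the unconditional new statement on Kodaira dimension in that paper.

**Theorem** (4.1). *We have $\kappa(\mathcal F_{2d})=-\infty$ for every $d$ with $1\le d\le15$.*

Peterson's idea is to show that the canonical class has negative degree with respect to the Hodge class. The degree of the branch divisor is expressed in Fourier coefficients of a vector-valued Eisenstein series of weight $21/2$. This rests on Kudla's volume formula [14], a consequence of the Siegel–Weil formula (see [9] for a proof by automorphic Green functions). The coefficients, for which Bruinier and Kuss [10] give formulas, are then evaluated by computer.

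Barros, Beri, Flapan and Williams [3] and Barros [2] developed this method into criteria for uniruledness that use only the $(-2)$-vectors. Their criteria have the same analytic input, and for $\mathcal F_{2d}$ they reach only $d\le3$. Indeed, [2, footnote 1] suggests that Peterson's range is due to a missing factor of 2. The proof below confirms the full range.

We keep the strategy of comparing the weight with the ramification, but make the comparison by counting zeros directly.

**Theorem** (3.1). *If a nonzero modular form of weight $k$ for $\Gamma$ vanishes to order at least $m$ on every $(-2)$-hyperplane, then $k\ge74m/\sqrt d$.*

A pluricanonical form has $k=19m$, and $19\sqrt{15}<74$, so Peterson's theorem follows.

An inequality of this kind can also be extracted from [8], [10] and [14]; our contribution is the proof. Beyond the basic facts recalled in section 2, it uses Jensen's formula, the volume of a ball, and the number of solutions of a linear congruence. Averaging Jensen's formula over a torus is a classical device of Jessen, Tornehave and Ronkin. Sorting lattice vectors by their product with an isotropic vector is familiar from Fourier expansions of Poincaré series and Green functions, as in the work of Zagier and Bruinier.

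## 2 Background and definitions

Write $L=U\oplus M$, where

$$M=\langle-2d\rangle\oplus U\oplus E_8(-1)^{\oplus2}$$

has signature $(1,18)$ and determinant $2d$. Let $e,f$ be a basis of the first summand with $e^2=f^2=0$ and $(e,f)=1$. For a suitable component $C$ of $\{Y\in M_{\mathbb R}:Y^2>0\}$, the map

$$Z\mapsto z=e-\tfrac12Z^2f+Z \tag{3}$$

identifies the tube domain $M_{\mathbb R}+iC$ with $\mathcal D_{2d}$. We fix a vector $\ell\in M\cap C$ with $\ell^2=2$; there is one in the summand $U$ of $M$.

A *root* is a vector $r\in L$ with $r^2=-2$. The reflection $\sigma_r(x)=x+(x,r)r$ belongs to $\Gamma$ and fixes the *$(-2)$-hyperplane* $H_r=r^\perp\cap\mathcal D_{2d}$ pointwise.

A *modular form* of weight $k$ is a $\Gamma$-invariant holomorphic section of $\lambda^{\otimes k}$, where $\lambda=\mathcal O(-1)$ is the Hodge bundle. Using (3), we regard it as a holomorphic function $\Psi(Z)$ on the tube domain. It is invariant under translation by $M$, because $\Gamma$ contains the Eichler transvections.

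We use three standard facts.

**(A)** The bundle $\lambda$ gives an ample $\mathbb Q$-line bundle on the Baily–Borel compactification $\mathcal F_{2d}^*$, a normal projective variety. Modular forms are holomorphic at its boundary, by Koecher's principle. In particular the cusp forms, that is, the forms vanishing on the boundary, make up a nonzero ideal in the ring of modular forms [1].

**(B)** (Hecke's bound.) If $\Psi$ is a cusp form of weight $k$, then its invariant norm $|\Psi(X+iY)|\,(Y^2)^{k/2}$ is bounded. This is the usual boundedness of cusp forms; see [5, section 1].

**(C)** Let $dZ=dZ_1\wedge\dots\wedge dZ_{19}$ and let $m$ be even. A holomorphic form $\Psi\,(dZ)^{\otimes m}$ is $\Gamma$-invariant exactly when $\Psi$ is a modular form of weight $19m$ [13, section 1].

## 3 Modular forms vanishing on the $(-2)$-hyperplanes

In this section $d$ is any positive integer.

**Theorem 3.1.** *Let $\Psi\neq0$ be a modular form of weight $k$ that vanishes to order at least $m\ge0$ on $H_r$ for every root $r$. Then $k\ge74m/\sqrt d$.*

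### 3.1 Counting roots

For an integer $a\ge1$, put

$$R_a=\{v\in M: v^2/2\equiv-1\bmod a\}.$$

Each $v\in R_a$ gives a root $r=ae+bf+v$, with $b=-(v^2/2+1)/a$. Since $a>0$, different pairs $(a,v)$ give non-proportional roots, and hence different hyperplanes. For $z$ as in (3) we have

$$(r,z)=-\frac a2\left(\Big(Z-\frac va\Big)^2+\frac2{a^2}\right). \tag{4}$$

**Lemma 3.2.** *The set $R_a$ is a union of $N_a\ge a^{18}/\zeta(9)$ cosets of $aM$.*

*Proof.* We show that $N_a\ge a^{18}\prod_{p\mid a}(1-p^{-9})$. By the Chinese remainder theorem we may take $a>1$ to be a power of a prime $p$.

An even unimodular $\mathbb Z_p$-lattice is determined by its rank and its determinant modulo squares of units [15, §§92–93]. Hence $E_8(-1)$ and $U^{\oplus4}$ are isomorphic over $\mathbb Z_p$, and $N_a$ is the number of solutions $(t,x,y)$ of

$$x_1y_1+\dots+x_9y_9\equiv d\,t^2-1\pmod a .$$

There are $a$ choices of $t$ and $a^9(1-p^{-9})$ choices of $x\not\equiv0\bmod p$. For each of these, the congruence is linear in $y$ with a unit among its coefficients, so it has $a^8$ solutions. □

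### 3.2 Counting zeros

Write the elements of $M_{\mathbb R}$ as $s\ell+w$ with $w\perp\ell$, and put $|w|^2=-w^2/2$. The quadratic form $\frac12(s\ell+w)^2=s^2-|w|^2$ has determinant $2d/2^{19}$ on $M$. So $M$ has covolume $\sqrt d/2^9$ for the Euclidean metric $s^2+|w|^2$. We let $dX$ be $2^9/\sqrt d$ times the Euclidean measure, so that the torus $T=M_{\mathbb R}/M$ has volume 1.

Let $\Psi$ be as in theorem 3.1. For $X\in T$, the function

$$\psi_X(\tau)=\Psi(X+\tau\ell)$$

is holomorphic on the upper half-plane and has period 1. Let $n_X(y)\in[0,\infty]$ be its number of zeros, with multiplicity, in the strip

$$S_y=\{\tau: 0\le\operatorname{Re}\tau<1,\ \operatorname{Im}\tau>y\}.$$

Finally, put $\beta=\int_0^1(1-t^2)^9\,dt$.

**Lemma 3.3.** *For every $y>0$,*

$$\int_Tn_X(y)\,dX\ \ge\ \frac{m\,(2\pi)^9}{9!\,\zeta(9)\sqrt d}\left(\frac\beta y-1\right). \tag{5}$$

*Proof.* Take $a<1/y$ and $v\in R_a$. For $X\in M_{\mathbb R}$, write $X-v/a=s\ell+w$. By (4), the point $X+\tau\ell$ lies on the hyperplane belonging to $(a,v)$ exactly when

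$$(\tau+s)^2=|w|^2-a^{-2}.$$

This equation has the solution $\tau=-s+i\sqrt{a^{-2}-|w|^2}$ in $S_y$ whenever $X-v/a$ lies in the cylinder

$$B_a=\{s\ell+w:\ -1<s\le0,\ |w|^2<a^{-2}-y^2\}.$$

Such a solution is a zero of $\psi_X$ of order at least $m$. If several hyperplanes pass through the same point, their contributions add up, because $\Psi$ is locally divisible by the product of the $m$-th powers of their equations. Therefore

$$n_X(y)\ge m\sum_{1\le a<1/y}\#\{v\in R_a:X-v/a\in B_a\}.$$

The set $a^{-1}R_a$ consists of $N_a$ cosets of $M$, so the $a$-th summand has integral $N_a\operatorname{vol}(B_a)$ over $T$. The unit ball in $\mathbb R^{18}$ has volume $\pi^9/9!$, and lemma 3.2 gives

$$N_a\operatorname{vol}(B_a)=N_a\cdot\frac{2^9}{\sqrt d}\cdot\frac{\pi^9}{9!}\,(a^{-2}-y^2)^9\ \ge\ \frac{(2\pi)^9}{9!\,\zeta(9)\sqrt d}\,(1-a^2y^2)^9 .$$

As $(1-t^2)^9$ decreases on $[0,1]$, we have $\sum_{0\le a<1/y}(1-a^2y^2)^9\ge\beta/y$. Removing the term $a=0$ gives (5). □

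### 3.3 Bounding the weight

*Proof of theorem 3.1.* Suppose first that $\Psi$ is a cusp form. For $y>0$, set

$$J(y)=\int_T\log|\Psi(X+iy\ell)|\,dX .$$

This integral converges absolutely. Indeed, $X\mapsto\Psi(X+iy\ell)$ is real-analytic and, by the identity theorem, not identically zero, so the logarithm of its modulus is locally integrable. By Fubini's theorem it follows that $\psi_X\not\equiv0$ for almost every $X$.

By (B) there is a constant $A$ such that

$$|\Psi(X+iy\ell)|\le Ay^{-k}\qquad\text{for all }X\in T,\ y>0. \tag{6}$$

In particular $\psi_X$ is a holomorphic function of $q=e^{2\pi i\tau}$ on the whole unit disc. Let $0<\varepsilon<1$. We apply Jensen's formula to the circles $|q|=e^{-2\pi\varepsilon}$ and $|q|=e^{-2\pi}$, and discard the contribution of the zero at $q=0$. For almost every $X$ this gives

$$2\pi\int_\varepsilon^1n_X(y)\,dy\ \le\ \int_0^1\log|\psi_X(x+i\varepsilon)|\,dx-\int_0^1\log|\psi_X(x+i)|\,dx .$$

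Now integrate over $X\in T$. By translation invariance the right-hand side becomes $J(\varepsilon)-J(1)$. Using (5) on the left and (6) on the right, we find

$$\frac{m\,(2\pi)^{10}}{9!\,\zeta(9)\sqrt d}\left(\beta\log\frac1\varepsilon-1\right)\ \le\ k\log\frac1\varepsilon+\log A-J(1).$$

Dividing by $\log(1/\varepsilon)$ and letting $\varepsilon\to0$ yields

$$k\ge\frac{c\,m}{\sqrt d},\qquad c=\frac{(2\pi)^{10}}{9!}\cdot\frac{\beta}{\zeta(9)}. \tag{7}$$

The constant can be estimated by hand:

$$\frac{(2\pi)^{10}}{9!}=264\,\zeta(10)>264,\qquad \beta=\frac{2\cdot4\cdots18}{3\cdot5\cdots19}=\frac{65536}{230945}>0.283,\qquad\zeta(9)<1.003 .$$

Hence $c>264\cdot0.283/1.003>74$.

If $\Psi$ is not a cusp form, use (A) to choose a nonzero cusp form $\Phi$, of weight $k_0$ say. For each $j\geq1$, the result for the cusp form $\Psi^j\Phi$ reads $jk+k_0\ge74jm/\sqrt d$. Divide by $j$ and let $j\to\infty$. □

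**Example 3.4.** For $d=1$, the quasi-pullback of Borcherds' form $\Phi_{12}$ has weight $12+63=75$ and vanishes on every $H_r$ [4]. So the constant in theorem 3.1 cannot exceed 75. The value in (7) is $c=74.84\ldots$

**Remark 3.5.** The factor of 2 questioned in [2] concerns the degree of the branch divisor on the quotient. Our count takes place on $\mathcal D_{2d}$ and uses each hyperplane at most once, so no convention about multiplicities or stabilisers on the quotient enters.

## 4 Application to the Kodaira dimension of $\mathcal F_{2d}$

It remains to recall why pluricanonical forms vanish on reflection hyperplanes. This observation is well known, and is basic to [12] and [13].

**Theorem 4.1.** *We have $\kappa(\mathcal F_{2d})=-\infty$ for every $d$ with $1\le d\le15$.*

*Proof.* Let $\rho:V\to\mathcal F^*_{2d}$ be a projective resolution of singularities. Suppose that $\omega$ is a nonzero section of $mK_V$ with $m>0$. After squaring $\omega$, we may assume that $m$ is even.

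Since $\mathcal F_{2d}$ is normal and $V$ is projective, $\rho^{-1}$ is defined outside a subset of codimension at least 2. The quotient map $\mathcal D_{2d}\to\mathcal F_{2d}$ has discrete fibres. So the composite $\varphi:\mathcal D_{2d}\dashrightarrow V$ is holomorphic outside an analytic subset of codimension at least 2. It is $\Gamma$-invariant, and a local isomorphism at a general point. By Hartogs' theorem and (C),

$$\varphi^*\omega=\Psi\,(dZ)^{\otimes m}$$

for a nonzero modular form $\Psi$ of weight $19m$.

Let $r$ be a root, and take a point of $H_r$ at which $\varphi$ is holomorphic. There the differential of $\sigma_r$ has an eigenvector with eigenvalue $-1$. Since $\varphi\circ\sigma_r=\varphi$, the differential of $\varphi$ kills this vector. So the Jacobian determinant of $\varphi$ vanishes along $H_r$. Locally $\Psi$ is a holomorphic multiple of the $m$-th power of this determinant, and therefore vanishes to order at least $m$ on $H_r$.

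Theorem 3.1 now gives $19\ge74/\sqrt d$, that is, $d\ge5476/361>15$. □

The same inequality gives a little more.

**Corollary 4.2.** *For $1\le d\le15$, the variety $\mathcal F_{2d}$ is uniruled.*

*Proof.* A smooth projective variety that is not uniruled has pseudo-effective canonical class [6]. If this were the case for $V$, then $10K_V+\rho^*\lambda$ would be big, so $j(10K_V+\rho^*\lambda)$ would have a nonzero section for some sufficiently divisible $j>0$. As above, its pullback under $\varphi$ is a nonzero modular form of weight $191j$ that vanishes to order at least $10j$ on every $H_r$. Theorem 3.1 gives $d\ge(740/191)^2=547600/36481>15$. □

The passage from negativity of the canonical class to uniruledness goes back to Miyaoka and Mori [7], and was applied to orthogonal modular varieties in [12], [3] and [2].
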